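\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HU}{\mathrm{HU}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ins}{\operatorname{Ins}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
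\newcommand{\sV}{\mathsf V}
\newcommand{\sW}{\mathsf W}
\newcommand{\sB}{\mathsf B}
\newcommand{\su}{\mathsf u}

\begin{document}

\title{Delone realizations with prescribed order of hyperuniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A point process belongs to Bj\"orklund's class $\HU_j$ if its local $j$-point
pattern counts have subvolume variance. We prove that, for every $d\geq1$ and
every $k\in\{0,1,\ldots,\infty\}$, every essentially free ergodic
probability-preserving $\mathbb R^d$-action is isomorphic to a Delone point
process which belongs to $\HU_j$ exactly when $j\leq k$. For $k=\infty$ all
bounded Borel local observables are hyperuniform. For finite $k$ the variance
at each order above $k$ comes arbitrarily close to the bound imposed by
ergodicity. Strictness of the hierarchy was previously known for one weakly
mixing flow on the line for each $k$, and the case $k=\infty$ answers a
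question of Bj\"orklund.

Two rigidity theorems delimit the result. In dimensions $d\geq3$, finite local
complexity and hyperuniformity of all orders exclude weak mixing. In every
dimension, a spectral gap at order two forces a point process to be periodic,
which answers a second question of Bj\"orklund.
\end{abstract}

\maketitle

\section{Introduction}

Put $V=\mathbb R^d$, where $d\geq1$. We write $B_R$ for the centred Euclidean
ball of radius $R$, $|\cdot|$ for the maximum norm, and $Q_r:=[-r,r]^d$.
Distances are taken in the maximum norm. The group $V$ acts on locally finite
sets by $v.\Lambda:=\Lambda-v$, and a \emph{point process} is an invariant
Borel probability measure on the space of these sets.

Let $\Sh_j(V)$ be the space of $j$-tuples in $V$ modulo translations and
permutations. Denote the barycentre of $y\in V^j$ by $\bar y$ and its class by
$[y]$. Bj\"orklund \cite{Bjo26} introduced the pattern statistics
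\[
  T_j[f,\varphi](\Lambda):=\sum_{y\in\Lambda^j}f(\bar y)\,\varphi([y]),
  \qquad \varphi\in C_c(\Sh_j(V)),
\]
and the class $\HU_j$ of processes $\mu$, with local moments of order $2j$,
such that
\[
  \Var_\mu\bigl(T_j[\chi_{B_R},\varphi]\bigr)=o(R^d)
  \qquad\text{for all }\varphi\in C_c(\Sh_j(V)).
\]
The class $\HU_1$ is hyperuniformity in the sense of Torquato and Stillinger
\cite{TS03}. For each $k\geq1$, \cite[Theorem~2]{Bjo26} provides a weakly
mixing process on $\mathbb R$, built from a substitution, which lies in
$\HU_1\cap\dots\cap\HU_k$ but not in $\HU_{k+1}$. We show that this separation
occurs in every dimension and within every isomorphism class of free ergodic
actions, and that each such class also contains a process lying in all the
$\HU_j$.

\subsection{Spectra and cross-sections}

For each $\varphi$ there is a positive translation-bounded measure
$\sigma^{(j)}_\varphi$, the \emph{Bartlett spectrum}, with
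\begin{equation}\label{eq:bartlett}
  \Var_\mu\bigl(T_j[f,\varphi]\bigr)=\int|\widehat f|^2\,d\sigma^{(j)}_\varphi,
  \qquad f\in C_c^\infty(V);
\end{equation}
see \cite[Section~2.4]{Bjo26}. By \cite[Theorem~1]{Bjo26},
\begin{equation}\label{eq:equivalence}
  \mu\in\HU_j\quad\Longleftrightarrow\quad
  \sigma^{(j)}_\varphi(B_\varepsilon)=o(\varepsilon^d)
  \text{ as $\varepsilon\to0$, for all }\varphi.
\end{equation}
The process is \emph{$j$-stealthy} if there is $\varepsilon>0$ such that
$\sigma^{(j)}_\varphi(B_\varepsilon)=0$ for all $\varphi$.

On a space of uniformly separated configurations, a \emph{local observable} is
a bounded real Borel function of $\Lambda\cap Q_r$ for some $r$. It has
\emph{degree at most $k$} if it is a constant plus a finite sum of functions
$\sum_{y\in\Lambda^j}F(y)$, with $j\leq k$ and $F$ bounded, Borel and
compactly supported. By convention, every local observable has degree at most
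$\infty$. We call $G$ \emph{hyperuniform} if the spectral measure of
$G-\mu(G)$ in $L^2(\mu)$ gives mass $o(\varepsilon^d)$ to $B_\varepsilon$.

Let $V\curvearrowright(X,m)$ be a probability-preserving Borel action on a
standard space. The return-time sets of a Borel set $Y\subset X$ are
$Y_x:=\{v:v.x\in Y\}$. We call $Y$ a \emph{generating Delone cross-section}
if, on an invariant conull set, the $Y_x$ are uniformly separated and
uniformly relatively dense and $x\mapsto Y_x$ is injective. The law of $Y_x$,
called the \emph{return-time process}, is then isomorphic to the action.

\subsection{Main results}

\begin{maintheorem}[Realization with prescribed order]\label{thm:main}
Let $V\curvearrowright(X,m)$ be essentially free and ergodic, and let
$k\in\{0,1,2,\ldots\}\cup\{\infty\}$. There is a generating Delone
cross-section whose return-time process $\mu$ satisfies
\[
  \mu\in\HU_j\quad\Longleftrightarrow\quad j\leq k.
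\]
Given a positive function $\varpi$ with $\varpi(R)\to0$ as $R\to\infty$, it
can be chosen so that the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every local observable of degree at most $k$ is hyperuniform.
\item For every $j>k$ there is $0\leq\varphi_j\in C_c(\Sh_j(V))$ with
\[
  \limsup_{R\to\infty}
  \frac{\Var_\mu(T_j[\chi_{B_R},\varphi_j])}{\varpi(R)\,R^{2d}}=\infty.
\]
\end{enumerate}
\end{maintheorem}

No assumption is made on entropy. Taking $X$ to be the Poisson process, we
obtain mixing, indeed Bernoulli, Delone processes at every level of the
hierarchy and in every dimension. The case $k=\infty$ answers the realization
question in \cite[Section~1.3]{Bjo26}. Part (ii) is optimal, because the mean
ergodic theorem makes all these variances $o(R^{2d})$. The example in
\cite[Section~5]{Bjo26} has the lower bound $R^{3/2}$, for $d=1$ and $j=k+1$.

The next two results show that neither finite local complexity nor a spectral
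gap can be added to the case $k=\infty$ in general.

\begin{maintheorem}[Finite local complexity]\label{thm:flc}
Let $d\geq3$, let $a>0$, and let $\Delta\subset V$ be locally finite. Let
$\mu$ be a point process with $\Lambda+Q_a=V$ and
$\Lambda-\Lambda\subset\Delta$ almost surely. If $\mu\in\HU_j$ for all
$j\leq\#(\Delta\cap Q_{4a})$, then the eigenvalues of $\mu$ span
$\mathbb R^d$. In particular, $\mu$ is not weakly mixing.
\end{maintheorem}

\begin{maintheorem}[A gap at order two]\label{thm:gap}
Let $\mu$ be a $2$-stealthy point process on $\mathbb R^d$ with local fourth
moments. Then almost every nonempty configuration has a full-rank lattice of
periods. If $\mu$ is ergodic of positive intensity, it is the uniform random
translate of one periodic set.
\end{maintheorem}

Periodicity is proved in \cite[Proposition~8.1]{Bjo26} for uniformly discrete
processes with a gap common to all orders, and \cite[Remark~8.7]{Bjo26} asks
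whether, for $d=1$, the gap may depend on the order. By
Theorem~\ref{thm:gap}, order two alone suffices, in any dimension and without
uniform discreteness. Order one does not, by \cite[Theorem~4]{Bjo26}.

\subsection{Related work and questions}

The closest antecedent of Theorem~\ref{thm:main} is the first-order
realization theorem of \cite{Bjo26b}: every essentially free ergodic action has
a generating Delone realization in $\HU_1$, with spectral decay of any
prescribed polynomial order when $d\geq2$. Generic realizations have number
variance exceeding every power $R^\alpha$, $\alpha<2d$, along a sequence of
radii \cite[Proposition~1.3]{Bjo26c}, which is close to our case $k=0$. The
first-order constructions in \cite{GJT08,LK26,Bjo26b} place points so as to
match moments in the cells of a partition. This does not control patterns that
meet several cells.

We work instead with Delone sets that are random given $x\in X$. The
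conditional means of all observables of a given radius can then be corrected at
once (Lemma~\ref{lem:compensation}). The extra randomness is removed in stages,
with almost no increase of variance at any scale
(Proposition~\ref{prop:refinement}).

Several ingredients have earlier sources. Overwriting regions with atypical
statistics comes from the Jewett--Krieger theorem, and obtaining an isomorphism
by perturbing joinings is the method of Burton and Rothstein; see \cite{Gla03}.
Lemma~\ref{lem:section} is the random labelling argument of Ab\'ert and Weiss
\cite{AW13}. We use Mat\'ern thinning, Matheron's dead leaves model and
additive secret sharing. Hiding a fluctuation in the parity of $k+1$ occupation
variables is taken from \cite[Section~5]{Bjo26}. Theorem~\ref{thm:flc} uses
Lagarias's address map \cite{Lag99}, and parallels the one-dimensional
inverse-square criterion for eigenvalues in \cite{Bjo26a}. The proof of
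Theorem~\ref{thm:gap} begins with a band-limited test function, as in the
bounded-hole theorem of Ghosh and Lebowitz \cite{GL18}. It ends with the known
fact that almost periodic Delone sets of finite local complexity are periodic
\cite{Fav12,KL13}, whose short proof we include.

Theorem~\ref{thm:main}(i) gives no rate, whereas \cite{Bjo26b} gives rates at
first order and \cite{Bjo26} gives them for its substitution examples. We do
not know which rates are attainable at all orders for an arbitrary action. Nor
do we treat the question on cut-and-project sets in \cite[Section~1.3]{Bjo26}.

\section{Random Delone models}

Let $\cD$ be the space of sets $\Lambda\subset V$ whose distinct points are at
distance at least $1$ and which satisfy $\Lambda+Q_{3/2}=V$. It is compact and
metrizable in the vague topology. For an integer $r\geq1$, let $\cG_r$ be the
set of Borel functions $G:\cD\to[-1,1]$ that depend only on $\Lambda\cap Q_r$.
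Constants may always depend on $d$.

\subsection{Kernels and variances}

Fix an even $h\in C_c^\infty(V)$ which is supported in $Q_1$, is positive in
its interior, and satisfies $\int h=1$ and $0\leq\widehat h\leq1$. A
convolution square will do. For a function $F$ on a $V$-space put
$F^v:=F(v.\,\cdot)$ and
\[
  h_R:=R^{-d}h(\cdot/R),\qquad
  A_RF:=\int h_R(v)F^v\,dv,\qquad
  E_\ell:=(I-A_\ell)^d .
\]
The filter $E_\ell$ commutes with $A_R$ and is a contraction of $L^2$ for every
invariant probability measure.

Let $(\Omega,\PP)$ be a probability-preserving Borel $V$-space. A
\emph{kernel} over $\Omega$ is a bounded Borel family $(\nu_\omega)$ of signed
measures on $\cD$ with $\nu_{v.\omega}=v_*\nu_\omega$. We write $\nu G$ for the
function $\omega\mapsto\nu_\omega(G)$, so that $(\nu G)^v=\nu(G^v)$. The
operators $A_R$ act on kernels through the variable $\omega$, and
$(A_R\nu)G=A_R(\nu G)$. A statement about measures \emph{on $Q_r$} refers to
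their images under $\Lambda\mapsto\Lambda\cap Q_r$, and $\|\cdot\|_r$ is the
total variation norm on $Q_r$.

For a probability kernel let $\bar\nu:=\int\nu_\omega\,d\PP$. The normalized
variance
\[
  \sV_R(\nu,G):=R^d\Var_{\bar\nu}(A_RG)
\]
is the sum of
\[
  \sW_R(\nu,G):=R^d\!\int\Var_{\nu_\omega}(A_RG)\,d\PP
  \qquad\text{and}\qquad
  \sB_R(\nu,G):=R^d\Var_\PP(A_R\nu G).
\]
We say that $\nu$ has \emph{range} $D$ if, under each $\nu_\omega$, the
restrictions of $\Lambda$ to sets at distance greater than $D$ are independent.

\begin{lemma}[Conditional variance]\label{lem:W}
If $\nu$ has range $D$ and $G\in\cG_r$, then
\begin{equation}\label{eq:W}
  \sW_R(\nu,G)\leq C_{D,r}\int\Var_{\nu_\omega}(G)\,d\PP.
\end{equation}
Moreover $\sW_R(\nu,G)=\int\Psi(\nu_\omega)\,d\PP$, where the functional
$\Psi=\Psi_{R,G,D}$ is bounded and Lipschitz for $\|\cdot\|_{D+3r}$, with
constants depending only on $D$ and $r$.
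\end{lemma}

\begin{proof}
By invariance of $\PP$ the identity holds with
\[
  \Psi(\pi):=R^d\int_{Q_{D+2r}}(h_R*h_R)(v)\Cov_\pi(G,G^v)\,dv.
\]
Since $0\leq R^d\,h_R*h_R\leq\|h\|_2^2$, the bounds on $\Psi$ follow, and
Cauchy--Schwarz gives \eqref{eq:W}.
\end{proof}

\begin{definition}
A probability kernel $\nu$ is \emph{$r$-balanced} if there are $\ell$ and $C$
such that, for each $G\in\cG_r$, one has $\nu G=\bar\nu(G)+E_\ell F_G$ with
$F_G$ Borel and $|F_G|\leq C$.
\end{definition}

Each factor $I-A_\ell$, applied to a test function of scale $R$, gains a factor
$O(\ell/R)$ at the cost of one derivative. Hence an $r$-balanced kernel
satisfies
\begin{equation}\label{eq:balanced}
  \Bigl|\int\phi(v/R)\bigl(\nu G-\bar\nu(G)\bigr)^v\,dv\Bigr|
  \leq C'\|\phi\|_{C^d},
  \qquad \sB_R(\nu,G)\leq C'R^{-d},
\end{equation}
for all $G\in\cG_r$, $R\geq1$ and smooth $\phi$ supported in $Q_1$. The
constant $C'$ depends only on $\ell$ and $C$.

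\subsection{Tame families and models}

A family of finite signed measures on a standard Borel space is \emph{tame} if,
for some finite measure $\lambda$, its members have densities forming a totally
bounded subset of $L^\infty(\lambda)$. Tameness is preserved by finite unions,
sums, products, and averages with weights bounded in $L^1$. It is also
preserved by a fixed measurable map or Markov kernel $S$, since
$|\pi|\leq c\lambda$ implies $|\pi S|\leq c\lambda S$.

A tame Borel family $(\pi_\omega)_{\omega\in\Omega}$ is \emph{regular} if the
maps $v\mapsto\pi_{v.\omega}$ are uniformly Lipschitz into
$L^\infty(\lambda)$. If $\pi$ is tame, then $A_\ell\pi$ is regular. A family is
\emph{dominated} by a measure $\beta$ if $|\pi_\omega|\leq\beta$ for all
$\omega$.

Until the end of Section~\ref{sec:realization}, $X$ is the action in
Theorem~\ref{thm:main}. After removing an invariant null set, it is free. By
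results of Kechris and Conley \cite[Section~2]{Slu17}, for each compact
symmetric neighbourhood $U$ of $0$ there is a Borel set $Y\subset X$ such that
the sets $U.y$, $y\in Y$, are disjoint and $(U+U).Y=X$. Fix such a $Y$ for
$U=Q_{3/5}$. In an extension $\Omega$ of $X$ we use the same letter for the
preimage of $Y$, and we call the points of $Y_\omega$ \emph{sites}.

\begin{definition}\label{def:model}
A \emph{model} over an extension $\Omega$ of $X$ consists of a standard Borel
mark space $M$, a radius $\rho_0$, and the following data.
\begin{enumerate}[label=\textup{(\alph*)}]
\item A Borel family $(\zeta_y)_{y\in Y}$ of laws of finite counting measures
on $Q_{\rho_0}\times M$, called \emph{clusters}. For each $R$, the translates
of the $\zeta_y$ by vectors in $Q_R$ must form a tame family.
\item An equivariant Borel map $\Phi$ from marked configurations to locally
finite sets, such that $\Phi(\Xi)\cap B$ depends only on the part of $\Xi$
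over $B+Q_{\rho_0}$.
\end{enumerate}
Given $\omega$, take independent clusters $\Xi_v\sim\zeta_{v.\omega}$,
$v\in Y_\omega$, and put $\Lambda:=\Phi(\sum_v(\Xi_v+v))$. We require that
$\Lambda\in\cD$ almost surely, for every $\omega$. The law $\nu_\omega$ of
$\Lambda$ defines a kernel, which we also call the model.
\end{definition}

A model has range $4\rho_0$. It is tame on every $Q_r$, because
$\Lambda\cap Q_r$ is a fixed function of boundedly many independent translated
clusters. Models over $X$ exist: displace the sites independently, according to
a Lipschitz density supported in $Q_{1/10}$.

\begin{lemma}[Poisson layers]\label{lem:layer}
Let $\nu$ be a model, let $(\pi_\omega)$ be a regular family of probability
measures on a space $M'$, and let $\kappa>0$. Given $\omega$, let
$\Lambda\sim\nu_\omega$, and let $\Pi$ be an independent Poisson process on
$V\times M'$ with intensity $\kappa\,dw\,\pi_{w.\omega}$. Then every
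$\cD$-valued equivariant Borel function of $(\Lambda,\Pi)$ of finite range
defines a model. The same holds with finitely many independent layers $\Pi$.
\end{lemma}

\begin{proof}
Put $\psi_y(u):=h_3(u)/\sum_{v\in Y_y}h_3(u-v)$. These functions are uniformly
Lipschitz, and $\sum_{v\in Y_\omega}\psi_{v.\omega}(w-v)=1$. Add to the cluster
at $y$ an independent Poisson process of intensity
$\kappa\psi_y(u)\,du\,\pi_{u.y}$, with marks in a disjoint copy of $M'$. The
superposition of the new clusters is $\Pi$.

It remains to check tameness. By Arzel\`a--Ascoli, the translates of these
intensities by vectors in $Q_R$ have densities $g$ in a totally bounded subset
of $L^\infty(\lambda')$, where $\lambda':=du\otimes\lambda$ on
$Q_{R+3}\times M'$. Say $g\leq C$ with $C\geq1$. The corresponding Poisson law
is the image of the measure with density
$(2C)^{-n}e^{-\lambda'(g)}g^{\otimes n}$ with respect to the finite measure
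$\sum_n(2C)^n\lambda'^{\otimes n}/n!$. This density is a Lipschitz function of
$g$ in the supremum norms.
\end{proof}

A model $\nu$ over $X$ determines the invariant measure $m(dx)\nu_x(d\Lambda)$
on $X\times\cD$, its \emph{joining}. For a finite Borel partition $\cP$ of $X$,
let $d_{\cP,r}(\nu,\nu')$ be the total variation norm of the difference between
the laws of $(\cP(x),\Lambda\cap Q_r)$ under the two joinings.

\section{Local surgery}

\subsection{Insertion and slots}

For $s\geq5$ and $\Lambda,\Gamma\in\cD$, put
$Z:=(\Gamma\cap Q_{s-1})\cup(\Lambda\setminus Q_s)$ and
\[
  \Ins_s(\Lambda,\Gamma)
  :=Z\cup\{z\in\Z^d:\ s-3\leq|z|\leq s+2,\ \dist(z,Z)\geq1\}.
\]
This set belongs to $\cD$. Separation is clear. If $|u|\leq s-5/2$ or
$|u|>s+3/2$, then $\dist(u,Z)\leq3/2$. Otherwise a lattice point nearest to $u$
is either added or within distance $1$ of $Z$.

The set $\Ins_s(\Lambda,\Gamma)$ agrees with $\Gamma$ on $Q_{s-4}$ and with
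$\Lambda$ outside $Q_{s+2}$. Its restriction to a set $B$ depends on $\Lambda$
and $\Gamma$ only in $B+Q_1$. To \emph{insert $\Gamma$ at $z$} is to replace
$\Lambda$ by $z+\Ins_s(\Lambda-z,\Gamma)$.

Fix $r$ and put $s:=4r+24$. A \emph{plug} is a set in $\cD$ that agrees with
$\Z^d$ outside $Q_{s/2}$. Let $(\pi_\omega)$ be a Borel family of laws of
plugs, and let $0<\kappa<1$. Given $\omega$, take a Poisson process of
intensity $\kappa$ in which a point $z$ carries a plug with law
$\pi_{z.\omega}$. Its \emph{slots} are the points with no other point within
distance $10s$. They have intensity $\kappa':=\kappa e^{-\kappa(20s)^d}$. The
\emph{slot surgery of radius $r$} inserts the plug of each slot at that slot.
It turns a probability kernel $\nu$ into a probability kernel $\nu'$. If $\nu$
is a model and $\pi$ is regular, then $\nu'$ is a model by
Lemma~\ref{lem:layer}.

Let $S$ be the Markov kernel on $\cD$ obtained when every plug is $\Z^d$. It
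commutes with translations. For all $j$ and $G\in\cG_j$,
\begin{equation}\label{eq:small}
  SG\in\cG_{j+1},\qquad
  \|SG-G\|_\infty\leq C_{j,r}\kappa,\qquad
  \|\nu'_\omega-\nu_\omega\|_j\leq C_{j,r}\kappa.
\end{equation}
If $\nu$ has range $D$, then $\nu'$ has a range depending only on $D$ and $r$.
Thus Lemma~\ref{lem:W} gives
\begin{equation}\label{eq:slotW}
  |\sW_R(\nu',G)-\sW_R(\nu,G)|\leq C_{D,r}\kappa
  \qquad(G\in\cG_r,\ R\geq1).
\end{equation}
None of these constants depends on $\pi$.

Compare the surgery with the one that uses the same slots and the plug $\Z^d$.
The results agree on $Q_r$ unless $Q_r$ meets $z+Q_{s/2}$ for a slot $z$. In
that case $z$ is unique and $Q_r\subset z+Q_{s-4}$. The Mecke formula therefore
gives, for $G\in\cG_r$,
\begin{equation}\label{eq:slot}
  \nu'_\omega(G)=\nu_\omega(SG)
  +\kappa'\int_V\int\bigl[G(\Gamma+z)-G(\Z^d+z)\bigr]\,
   d\pi_{z.\omega}(\Gamma)\,dz.
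\end{equation}

\subsection{Compensation}

Up to a constant, every local observable is an integral of differences between
two plugs.

\begin{lemma}[Telescoping identity]\label{lem:telescope}
There are Borel maps $H^\pm$ from $\cD$ to the set of plugs, depending only on
$\Lambda\cap Q_{s/2}$, such that for all $G\in\cG_r$ and $\Lambda\in\cD$,
\[
  \int_V\bigl[G(H^+(\Lambda-z)+z)-G(H^-(\Lambda-z)+z)\bigr]\,dz
  =G(\Lambda)-\int_{[0,1)^d}G(\Z^d+u)\,du.
\]
\end{lemma}

\begin{proof}
For $J\subset\Z^d$ put $W:=J+[0,1)^d$ and
\[
  H(\Lambda,J):=(\Lambda\cap W)\cup
  \{z\in\Z^d:\ \dist(z,W^c)\leq2,\ \dist(z,\Lambda\cap W)\geq1\}.
\]
This set is $1$-separated. A point at distance greater than $3/2$ from $W^c$ is
within $3/2$ of $\Lambda\cap W$. For any other point, a nearest lattice point
is added or lies within distance $1$ of $\Lambda\cap W$. So
$H(\Lambda,J)\in\cD$. Also $H(\Lambda,\Z^d)=\Lambda$ and
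$H(\Lambda,\varnothing)=\Z^d$. With $\prec$ the lexicographic order, define
\begin{align*}
  H^-(\Lambda)&:=H(\Lambda,\{n\prec0:|n|\leq2r+10\}),\\
  H^+(\Lambda)&:=H(\Lambda,\{n\preceq0:|n|\leq2r+10\}).
\end{align*}
These are plugs, since $s/2=2r+12$.

Fix $u\in[0,1)^d$. The number $g(J):=G(H(\Lambda-u,J)+u)$ depends only on
$J\cap Q_{r+5}$. Hence
\[
  G(\Lambda)-G(\Z^d+u)
  =\sum_{n\in\Z^d}\bigl[g(\{n'\preceq n\})-g(\{n'\prec n\})\bigr].
\]
The $n$-th term is unchanged if both index sets are intersected with
$n+Q_{2r+10}$. Indeed, this cube contains $Q_{r+5}$ when $|n|\leq r+5$, and
otherwise the term is zero either way. The $n$-th term is therefore the
integrand of the lemma at $z=n+u$. Integrate over $u$.
\end{proof}

\begin{lemma}[Compensation]\label{lem:compensation}
Let $\nu$ be a model, and let $e$ be a kernel over the same space with
$e_\omega(\cD)=0$. Suppose that, on $Q_s$, $e$ is regular and dominated by a
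measure of mass at most $\kappa'/2$. Then there is a regular family $\pi$ for
which the slot surgery gives a model $\nu'$ with
\[
  \nu'G=(\nu-e)SG+c_G\qquad(G\in\cG_r),
\]
where $c_G$ does not depend on $\omega$.
\end{lemma}

\begin{proof}
The kernel $\tilde e:=eS$ has total mass zero. On $Q_{s/2}$ it is regular and
dominated by a measure $\beta$, which we enlarge to have mass exactly
$\kappa'/2$. Then
\[
  \kappa'\pi_\omega:=H^+_*(\beta-\tilde e_\omega)+H^-_*(\beta+\tilde e_\omega)
\]
defines a regular family of probability measures on plugs. The terms with
$\beta$ contribute a constant to \eqref{eq:slot}. Since $\tilde e_{z.\omega}$
is the image of $\tilde e_\omega$ under $\Lambda\mapsto\Lambda-z$,
Lemma~\ref{lem:telescope} shows that the remaining terms contribute
$-\tilde e_\omega(G)$.
\end{proof}

\section{Refinement of a model}

\begin{proposition}[Refinement]\label{prop:refinement}
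Let $\nu$ be a model over $X$, let $r\leq r'$ and $\delta>0$, let $\cP$ be a
finite Borel partition of $X$, and let $\cF\subset\cG_r$ be finite. There is an
$r'$-balanced model $\nu'$ over $X$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $d_{\cP,r'}(\nu,\nu')\leq\delta$.
\item For $G\in\cF$, one has $\int\Var_{\nu'_x}(G)\,dm\leq\delta$ and
$\limsup_{R\to\infty}\sV_R(\nu',G)\leq\delta$.
\item If $\nu$ is $(r+2)$-balanced, then
$\sV_R(\nu',G)\leq\sV_R(\nu,G)+\delta$ for all $G\in\cG_r$ and all $R\geq1$.
\end{enumerate}
\end{proposition}

We first move most of the randomness into finitely many labels per site. We
then filter the low frequencies out of the conditional means, and finally
replace the labels by functions of $x$. Throughout this section
$\mu:=\bar\nu$.

\subsection{Labels}

Choose Borel functions $g_1,g_2,\ldots$ on finite marked counting measures
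which take values in $[1/3,2/3]$, separate points, and are each Lipschitz under
translation of the argument. For example, take
\[
  \Xi\longmapsto\frac13+\frac{\Xi(f\otimes\chi_B)}{3(1+\Xi(V\times M))},
\]
where $B$ runs through a countable generating algebra of $M$, and $f$ through a
countable measure-determining family of $[0,1]$-valued Lipschitz functions
containing $1$.

Fix $N$. The \emph{label} of a cluster $\Xi$ is an array $(a_{ij})_{i,j\leq N}$
of conditionally independent bits with means $g_i(\Xi)$. Let $\Omega$ be the
space of pairs $(x,a)$, where $a$ assigns a label to each site of $x$, and let
$\PP$ be the resulting law. This is an extension of $X$, and the labels are
independent given $x$.

The likelihood of each label, as a function of the cluster, is at least
$3^{-N^2}$ and is Lipschitz under translation. Consequently the cluster laws
conditioned on their labels again satisfy Definition~\ref{def:model}(a). With
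the same $\Phi$ they define a model $\nu^1$ over $\Omega$. Its range does not
depend on $N$, and the joint law of $(x,\Lambda)$ is unchanged. In particular,
\begin{equation}\label{eq:sameV}
  \sV_R(\nu^1,G)=\sV_R(\nu,G).
\end{equation}
As $N\to\infty$, the labels determine the clusters, by the law of large
numbers. Martingale convergence and \eqref{eq:W} allow us to fix $N$ such that
\begin{equation}\label{eq:N}
  \int\Var_{\nu^1_\omega}(G)\,d\PP\leq\delta,\qquad
  \sup_R\sW_R(\nu^1,G)\leq\delta\qquad(G\in\cF).
\end{equation}

Call a function on $\Omega$ \emph{label-local} if it depends only on $x$ and on
the labels in some fixed bounded set. For instance, $\nu^1_\omega$ on $Q_j$ is
label-local.

\begin{lemma}[Deterministic labels]\label{lem:section}
Given finitely many bounded label-local Borel functions $F$, there are
equivariant Borel sections $\iota:X\to\Omega$ for which all the integrals
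$\int F\circ\iota\,dm$ are arbitrarily close to $\int F\,d\PP$.
\end{lemma}

\begin{proof}
Take refining finite Borel partitions of $Y$ that separate points, and attach
independent uniform variables to the atoms of the $n$-th one. Label $y\in Y$ by
applying the quantile function of its label law to the variable of its atom.
This gives a random equivariant section $\iota_n$.

By freeness, for each $x$ the finitely many points $v.x\in Y$ relevant to $F$
lie in distinct atoms when $n$ is large. Their labels then have the correct
joint law, so the mean of $\int F\circ\iota_n\,dm$ tends to $\int F\,d\PP$.
Free orbits are null, so for almost every pair $(x,x')$ the two relevant sets
of atoms are eventually disjoint. Hence the variance of
$\int F\circ\iota_n\,dm$ tends to zero. Apply Chebyshev's inequality.
\end{proof}

\subsection{Overwriting atypical regions}

We would like to apply Lemma~\ref{lem:compensation} to
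$(I-E_\ell)(\nu^1-\mu)$. The ergodic theorem makes this kernel small only for
most $\omega$, so we first modify the model near the exceptional places.

\begin{lemma}[Homogenization]\label{lem:homogenization}
Let $\rho\geq1$ be an integer and let $c>0$. For all large $\ell$ there are a
label-local function $\theta:\Omega\to[0,1]$ and an equivariant family
$(P_\omega)$ of Markov kernels on $\cD$ such that $\nu^2:=\nu^1P$ is a model
and the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item On $Q_\rho$ one has $P_\omega=I+\int\theta^w(\omega)\,U_w\,dw$. The
signed kernels $U_w$ do not depend on $\omega$ or $\ell$, and
$U_w\cG_j\subset n(w)\cG_{j+1}$ for $j\leq\rho$, where $\int n(w)\,dw\leq2$.
\item The derivatives of order $j$ of $v\mapsto\theta^v(\omega)$ are bounded by
$C_j\ell^{-j}$, with $C_j$ independent of $\ell$. The probability $p_\ell$ that
$\theta^v\neq0$ for some $v\in Q_\ell$ tends to zero as $\ell\to\infty$.
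\item The range of $\nu^2$ is bounded independently of $\ell$, and
$\int\|\nu^2_\omega-\nu^1_\omega\|_j\,d\PP\to0$ for each $j$.
\item On $Q_\rho$, the kernel
\[
  e:=(I-E_\ell)\bigl[(\nu^1-\mu)P\bigr]+\mu P-\mu
\]
is regular and dominated by a measure of mass at most $c$.
\end{enumerate}
On each $Q_j$, the kernels $\nu^2$ and $e$ are label-local.
\end{lemma}

\begin{proof}
Let $\varepsilon,\eta>0$ be small numbers, to be fixed before $\ell$.

\smallskip\noindent\emph{A random packing.}
Take $\tau>0$ and large integers $n_0,s_1$, and put $s_2:=s_1+\rho+3$. Centre
cubes $w+Q_{n_0s_2}$, called \emph{leaves}, at the points of a Poisson process
of intensity $\tau(2n_0s_2)^{-d}$, and give them independent uniform
priorities. Divide each leaf into $n_0^d$ translates of $Q_{s_2}$, called
\emph{tiles}. Retain a tile if it meets no other leaf of at least the same
priority. Retained tiles have disjoint interiors. Thus $Q_\rho$ meets
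$z+Q_{s_1+2}$ for at most one centre $z$ of a retained tile.

Let $\cE$ be the event that $Q_\rho\subset z+Q_{s_1-4}$ for such a centre. It
occurs if some leaf covers $0$, no leaf boundary meets $Q_{2s_2}$, and no tile
boundary meets $Q_{2\rho+7}$. Its complement therefore has probability at most
$e^{-\tau}+C\tau/n_0+C\tau\rho/s_1$. Fix the parameters so that this is at most
$\varepsilon$.

\smallskip\noindent\emph{The function $\theta$.}
On $Q_{\rho+1}$ write $\nu^1_\omega-\mu=\su(\omega)\lambda$, where
$\su:\Omega\to L^\infty(\lambda)$ is label-local with totally bounded range and
mean zero. For a bounded label-local scalar function $F$ we have
$A_tF\to\int F\,d\PP$ in $L^2$ as $t\to\infty$. Indeed, $F-\mathbb E[F\mid x]$
has compactly supported covariance, and the mean ergodic theorem on $X$ applies
to $\mathbb E[F\mid x]$. Approximating $\su$ uniformly by finite-valued
label-local functions, we find that
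\[
  b(\omega):=\|A_{\sqrt\ell}\,\su(\omega)\|_{L^\infty(\lambda)}
  \qquad\text{satisfies}\qquad \int b\,d\PP\to0 .
\]
Let $\vartheta:[0,\infty)\to[0,1]$ be smooth, zero on $[0,1/2]$ and one on
$[1,\infty)$. Set $\theta:=\vartheta(\eta^{-1}A_{4\ell}b)$. Since $b$ is
bounded uniformly in $\ell$, the derivative bounds in (ii) hold. Markov's
inequality gives $p_\ell\leq C\eta^{-1}\int b\,d\PP\to0$.

If $\theta^v(\omega)<1$ for some $v\in Q_\ell$, then
$A_\ell b(\omega)\leq C\eta$, because $h_\ell\leq Ch_{4\ell}(\cdot-v)$.
Therefore
\begin{equation}\label{eq:good}
  A_\ell\bigl[(1-\theta)b\bigr]\leq C\eta\qquad\text{everywhere on }\Omega.
\end{equation}

\smallskip\noindent\emph{The kernels $P_\omega$.}
Give each leaf an independent sample $\Gamma\sim\mu$, and activate the leaf at
$w$ independently with probability $\theta^w(\omega)$. At the centre of each
retained tile of an active leaf, insert the sample of that leaf using
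$\Ins_{s_1}$. This defines $P_\omega$, and $\nu^1P$ is a model by
Lemma~\ref{lem:layer}. The size of the leaves does not depend on $\ell$, and
$p_\ell\to0$, so (iii) holds. Label-locality is clear from the construction.

At most one insertion affects $Q_\rho$. The Mecke formula thus gives (i), where
$U_wG(\Lambda)\,dw$ is the expected change in $G(\Lambda)$ caused by leaves
centred in $dw$ when all leaves are active. The kernel $U_w$ vanishes for $w$
outside a fixed bounded set.

\smallskip\noindent\emph{Regularity and domination.}
We work on $Q_\rho$. The family $\mu P-\mu=\int\theta^w\mu U_w\,dw$ is regular
by (ii) and Arzel\`a--Ascoli, with reference measure $\int|\mu U_w|\,dw$. Hence
$(\nu^1-\mu)P=\nu^2-\mu P$ is tame. Since $I-E_\ell$ is $A_\ell$ times a fixed
polynomial in $A_\ell$, the kernel $e$ is regular.

On $\cE$, an insertion replaces $\Lambda\cap Q_\rho$ by an independent sample
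of the invariant measure $\mu$. The part of $U_w$ arising from $\cE$ therefore
annihilates $\mu$, and $\int|\mu U_w|\,dw$ has mass at most $2\varepsilon$.

It remains to dominate $A_\ell[(\nu^1-\mu)P]$. Write
\[
  P_\omega=P^*-\int\bigl(1-\theta^w(\omega)\bigr)U_w\,dw,
\]
where $P^*$ corresponds to activating all leaves. On $\cE$ the output of $P^*$
does not depend on its input, and $\nu^1_\omega-\mu$ has total mass zero. So
only the complement of $\cE$ contributes to $(\nu^1_\omega-\mu)P^*$, and this
family is dominated by a measure of mass $C\varepsilon$. Here and below $C$
depends only on $\nu^1$ and $\rho$.

For the second term put $g(v):=h_\ell(v)(1-\theta^v(\omega))$. By (ii), we have
$\|g-g*h_{\sqrt\ell}\|_1=O(\ell^{-1/2})$, and
$|\theta^w-\theta|=O(\ell^{-1})$ for the relevant $w$. Using \eqref{eq:good},
\[
  \bigl\|A_\ell[(1-\theta^w)\su](\omega)\bigr\|_{L^\infty(\lambda)}
  \leq\int g(v)\,b(v.\omega)\,dv+O(\ell^{-1/2})
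  \leq C\eta+O(\ell^{-1/2}),
\]
uniformly in $\omega$ and $w$. After averaging, the second term is thus
dominated by this number times $\int\lambda|U_w|\,dw$, a measure of mass at
most $2\|\lambda\|$. Altogether $e$ is dominated by a measure of mass
$C(\varepsilon+\eta)+O(\ell^{-1/2})$. Choose $\varepsilon$ and $\eta$ small,
and then $\ell$ large.
\end{proof}

\subsection{A product estimate}

The next lemma shows that the overwriting costs little variance at any scale.

\begin{lemma}\label{lem:product}
Let $\theta$ satisfy Lemma~\ref{lem:homogenization}\textup{(ii)}. Let $F$ be a
bounded Borel function on $\Omega$ such that
\begin{equation}\label{eq:L4}
  \Bigl\|\int\phi(v/R)F^v\,dv\Bigr\|_4\leq C_*R^{d/2}\|\phi\|_{C^d}
\end{equation}
for all $R\geq1$ and all smooth $\phi$ supported in $Q_1$. Then
\[
  R^{d/2}\|A_RE_\ell(\theta F)\|_2\leq C\,p_\ell^{1/4}\qquad(R\geq1),
\]
where $C$ depends only on $C_*$ and the constants $C_j$.
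\end{lemma}

\begin{proof}
Let $1\leq R\leq\ell$. Expand $u\mapsto\phi(u)\theta^{Ru}(\omega)$ in a Fourier
series on $Q_2$. The $n$-th coefficient is at most
$C\|\phi\|_{C^{2d+1}}(1+|n|)^{-2d-1}$, and it vanishes outside an event of
probability $p_\ell$. Multiply the series by a fixed smooth cutoff, supported
in $Q_2$ and equal to one on $Q_1$. Apply H\"older's inequality and
\eqref{eq:L4}, at scale $2R$, to each term. Since
$\sum_n(1+|n|)^{-d-1}<\infty$, this yields
\begin{equation}\label{eq:piece}
  \Bigl\|\int\phi(v/R)(\theta F)^v\,dv\Bigr\|_2
  \leq Cp_\ell^{1/4}R^{d/2}\|\phi\|_{C^{2d+1}}.
\end{equation}
Taking $\phi=h$ proves the lemma for $R\leq\ell$, as $E_\ell$ is a contraction.

For $R>\ell$, the convolution kernel of $A_RE_\ell$ is supported in
$Q_{(d+1)R}$, and its derivatives of order $j$ are
$O(R^{-d}(\ell/R)^d\ell^{-j})$. Split it into $O((R/\ell)^d)$ pieces by a
smooth partition of unity at scale $\ell$. By invariance and \eqref{eq:piece},
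the sum of their contributions is at most
$Cp_\ell^{1/4}R^{-d}\ell^{d/2}\leq Cp_\ell^{1/4}R^{-d/2}$.
\end{proof}

\subsection{Completion of the refinement}

\begin{proof}[Proof of Proposition~\ref{prop:refinement}]
It suffices to obtain the conclusions with a fixed multiple of $\delta$.

\smallskip\noindent\emph{Filtering.}
Consider slots of radius $r'$ with a small parameter $\kappa$. Apply
Lemma~\ref{lem:homogenization} with $\rho=4r'+24$ and $c=\kappa'/2$, and then
Lemma~\ref{lem:compensation} to $\nu^2$ and $e$. Since
$\nu^2-e=\mu+E_\ell[(\nu^1-\mu)P]$, we obtain a model $\nu^3$ over $\Omega$
such that, everywhere on $\Omega$,
\begin{equation}\label{eq:filtered}
  \nu^3G=\mathrm{const}+E_\ell\bigl[(\nu^1-\mu)PSG\bigr]
  \qquad(G\in\cG_{r'}).
\end{equation}
Below, $C$ is independent of $\kappa$ and $\ell$. The symbol $o(1)$ refers to
$\ell\to\infty$ with $\kappa$ fixed, uniformly in $R\geq1$ and $G\in\cG_r$.

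\smallskip\noindent\emph{Conditional variances.}
By \eqref{eq:small} and Lemma~\ref{lem:homogenization}(iii),
\begin{equation}\label{eq:TV3}
  \int\|\nu^3_\omega-\nu^1_\omega\|_{r'}\,d\PP\leq C\kappa+o(1).
\end{equation}
Let $\tilde\nu$ be obtained by applying the same slot surgery directly to
$\nu^1$. Then
$\|\nu^3_\omega-\tilde\nu_\omega\|_j\leq\|\nu^2_\omega-\nu^1_\omega\|_{j+1}$,
and the ranges of $\nu^3$ and $\tilde\nu$ are bounded independently of $\ell$.
Compare $\nu^3$ with $\tilde\nu$ by Lemma~\ref{lem:W}, and $\tilde\nu$ with
$\nu^1$ by \eqref{eq:slotW}. This gives
\begin{equation}\label{eq:W3}
  \sW_R(\nu^3,G)\leq\sW_R(\nu^1,G)+C\kappa+o(1).
\end{equation}

\smallskip\noindent\emph{Conditional means.}
In this step assume that $\nu$ is $(r+2)$-balanced. We claim that
$F=(\nu^1-\mu)G'$ satisfies \eqref{eq:L4}, uniformly in $G'\in\cG_{r+2}$. By
Jensen's inequality it is enough to bound
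$\int\phi(v/R)(G'-\mu(G'))^v\,dv$ in $L^4$ of the joining of $\nu$. Its
conditional mean given $x$ is bounded by \eqref{eq:balanced}. Given $x$, the
remainder is a sum of $O(R^d)$ centred variables, each bounded by
$2\|\phi\|_\infty$, with a dependency graph of bounded degree. Its fourth
moment is $O(R^{2d}\|\phi\|_\infty^4)$, and the claim follows.

For $G\in\cG_r$, Lemma~\ref{lem:homogenization}(i) gives
\[
  (\nu^1-\mu)PSG=(\nu^1-\mu)G+(\nu^1-\mu)(SG-G)
  +\int\theta^w\cdot(\nu^1-\mu)U_wSG\,dw.
\]
Here $SG-G\in C\kappa\,\cG_{r+1}$ and $U_wSG\in n(w)\cG_{r+2}$. Apply
$R^{d/2}A_RE_\ell$ and take $L^2$-norms. For the first two terms use that
$E_\ell$ is a contraction, together with the claim for the second. For the
third use Lemma~\ref{lem:product}, with $\theta^w$ in place of $\theta$. By
\eqref{eq:filtered},
\[
  \sB_R(\nu^3,G)^{1/2}\leq\sB_R(\nu^1,G)^{1/2}+C\kappa+o(1).
\]
The claim also bounds $\sB_R(\nu^1,G)$ uniformly. With \eqref{eq:sameV} and
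\eqref{eq:W3} we conclude that
\begin{equation}\label{eq:V3}
  \sV_R(\nu^3,G)\leq\sV_R(\nu,G)+C\kappa+o(1).
\end{equation}

\smallskip\noindent\emph{Return to $X$.}
Fix $\kappa$, and then $\ell$, so that the errors in \eqref{eq:TV3},
\eqref{eq:W3} and, when it applies, \eqref{eq:V3} are at most $\delta$. For any
equivariant Borel section $\iota$, the kernel $\nu'_x:=\nu^3_{\iota(x)}$ is a
model over $X$. Since \eqref{eq:filtered} holds everywhere, $\nu'$ is
$r'$-balanced with constants independent of $\iota$. By \eqref{eq:balanced}
there is an integer $R_0$, also independent of $\iota$, such that
\begin{equation}\label{eq:R0}
  \sB_R(\nu',G)\leq\delta\qquad(R\geq R_0,\ G\in\cG_r).
\end{equation}

Let $D$ be an integer range for $\nu^3$, and put $j:=R_0+D+3r'$. On $Q_j$ the
family $\nu^3_\omega$ is label-local and totally bounded in total variation.
There is thus a finite label-local partition of $\Omega$, refining $\cP$, on
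whose atoms it varies as little as we wish. Apply Lemma~\ref{lem:section} to
the indicators of the atoms. In view of Lemma~\ref{lem:W}, we can choose
$\iota$ so that passing from $\nu^3$ to $\nu'$ changes each of the following by
at most $\delta$, for all $G\in\cG_r$:
\begin{itemize}
\item the law of $(\cP(x),\Lambda\cap Q_{r'})$;
\item the mean conditional variance of $G$;
\item $\sW_R(\cdot,G)$ for all $R$, and $\sV_R(\cdot,G)$ for $R\leq R_0$.
\end{itemize}
Now (a) follows from \eqref{eq:TV3}, and (b) from \eqref{eq:N},
\eqref{eq:TV3}, \eqref{eq:W3} and \eqref{eq:R0}. For $R\geq R_0$ we have
$\sV_R(\nu',G)\leq\sW_R(\nu^3,G)+2\delta$. Hence
$\sV_R(\nu',G)\leq\sV_R(\nu^3,G)+2\delta$ for all $R\geq1$, and (c) follows
from \eqref{eq:V3}.
\end{proof}

\section{Realization with prescribed order}\label{sec:realization}

Two more operations are needed. One writes information about $x$ into the
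configuration, and the other creates large fluctuations above order $k$. Both
rest on the following observation.

\begin{lemma}[Invisible surgery]\label{lem:invisible}
Let $\nu$ be an $(r+1)$-balanced model over $X$. Regard it as a kernel over an
extension $\Omega$ of $X$, and let $\nu'$ result from a slot surgery of radius
$r$. Let $G\in\cG_r$ be such that $\int G(\Gamma+z)\,d\pi_\omega(\Gamma)$ is
independent of $\omega$ for each $z$. Then $\nu'G=\nu SG+\mathrm{const}$, and
\[
  \sV_R(\nu',G)\leq\sV_R(\nu,G)+C\kappa\qquad(R\geq1),
\]
where $C$ depends only on $\nu$ and $r$.
\end{lemma}

\begin{proof}
The identity is \eqref{eq:slot}. By \eqref{eq:small} and \eqref{eq:balanced},
$\sB_R(\nu,SG-G)\leq C\kappa^2$ and $\sB_R(\nu,G)\leq C$. So $\sB_R$ increases
by at most $C\kappa$, and \eqref{eq:slotW} controls $\sW_R$.
\end{proof}

\subsection{Encoding the action}

\begin{proposition}[Encoding]\label{prop:encoding}
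Let $\nu$ be an $(r+1)$-balanced model over $X$, let $\cP$ be a finite Borel
partition, and let $\delta>0$. There is an $r$-balanced model $\nu'$ over $X$
with
\[
  d_{\cP,r}(\nu,\nu')\leq\delta,\qquad
  \sV_R(\nu',G)\leq\sV_R(\nu,G)+\delta\quad(G\in\cG_r,\ R\geq1),
\]
under whose joining $\cP(x)$ equals a Borel function of $\Lambda\cap Q_t$, for
some $t$, with probability at least $1-\delta$.
\end{proposition}

\begin{proof}
Choose $\kappa$ so that the errors in \eqref{eq:small} and
Lemma~\ref{lem:invisible} are at most $\delta$. This choice does not involve
$\pi$. Choose $t_0$ so that $Q_{t_0}$ contains a slot with probability at least
$1-\delta/2$, and let $z_0$ be the lexicographically first such slot. Its
position is independent of $x$.

\smallskip\noindent\emph{The message.}
Let $f_1,f_2,\ldots$ enumerate the functions $A_{1/n}\chi_B$, where $n\geq1$
and $B$ runs through a countable generating algebra of $X$. They are Lipschitz
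along orbits and generate the $\sigma$-algebra modulo null sets. The message at
a slot $z$ is an array $a\in\mathbb F_2^{N\times N}$ of independent bits, where
$a_{ij}$ has mean $f_i(z.x)$. As $N\to\infty$, the point $z_0$ and its message
determine $z_0.x$, and hence $x$. By martingale convergence we can fix $N$ so
that they predict $\cP(x)$ with total error probability at most $\delta$.

\smallskip\noindent\emph{The plugs.}
Write $a=a_1+a_2$, with $a_1$ uniform and independent of $a$. Each share $a_i$
is uniform, whatever $x$ is. Let $\mathbf e$ be the first basis vector. Choose
distinct numbers $u(i,a')\in(0,1/2)$, for $i\in\{1,2\}$ and
$a'\in\mathbb F_2^{N\times N}$, such that the process $\bar\nu S$ almost surely
has no pair with difference $(1+u(i,a'))\mathbf e$. Only countably many values
are excluded, because the expected measure of the differences of pairs in any
bounded set is finite.

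Put $p_i:=(-1)^i(r+5)\mathbf e$. The plug is obtained from $\Z^d$ by removing
$p_i$ and $p_i+\mathbf e$ and adding the point $p_i+u(i,a_i)\mathbf e$, for
$i=1,2$. It lies in $\cD$. Its law $\pi_x$ is supported on a fixed finite set,
with weights that are Lipschitz along orbits, so $\pi$ is regular. A translate
of $Q_r$ sees at most one of the two defects. Lemma~\ref{lem:invisible}
therefore applies to every $G\in\cG_r$. In particular $\nu'$ is $r$-balanced,
since $SG\in\cG_{r+1}$.

\smallskip\noindent\emph{Decoding.}
Apart from the added points, the new configuration is contained in a sample of
$\bar\nu S$. So every pair with a difference $(1+u(i,a'))\mathbf e$ almost
surely contains an added point. In the direction $\mathbf e$, an added point
with parameter $u$ has its predecessor at distance $1+u<3/2$ and its successor
at distance $2-u>3/2$. These pairs therefore identify exactly the added points,
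their indices $i$ and their shares. Hence $z_0$ and its message can be read
from a bounded window.
\end{proof}

\subsection{Failure above order \texorpdfstring{$k$}{k}}

Let $\cH$ be the vector space of local observables on $\cD$ of degree at most
$k$. In this subsection $k<\infty$ and $q:=k+1$. For $j\geq q$, fix
$0\leq\varphi_j\in C_c(\Sh_j(V))$ which equals one on shapes of diameter at
most $2q$ and vanishes on shapes of diameter at least $2q+1$.

\begin{proposition}[Large fluctuations]\label{prop:fluctuation}
Let $r\geq2q+2$, let $\nu$ be an $(r+1)$-balanced model over $X$, and let
$t\geq1$ and $\delta>0$. There are $r$-balanced models $\nu^L$ over $X$,
$L\geq1$, such that
\[
  \sup_x\|\nu^L_x-\nu_x\|_t\leq\delta,\qquad
  \sV_R(\nu^L,G)\leq\sV_R(\nu,G)+\delta\quad(G\in\cH\cap\cG_r,\ R\geq1),
\]
and, for every $j\geq q$,
\begin{equation}\label{eq:large}
  \liminf_{L\to\infty}L^{-2d}
  \Var_{\bar\nu^L}\bigl(T_j[\chi_{B_L},\varphi_j]\bigr)>0.
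\end{equation}
\end{proposition}

\begin{proof}
\emph{Parity plugs.}
For $J\subset\{1,\ldots,q\}$ let
$\Gamma_J:=\Z^d\setminus\{2i\mathbf e:i\in J\}$. This is a plug. Let $\pi^\pm$
be its law when $J$ is uniform subject to $(-1)^{\#J}=\pm1$. Then
\[
  \int G(\Gamma+z)\,d\pi^\pm(\Gamma)
  =2^{-q}\sum_JG(\Gamma_J+z)\pm\gamma_G(z),
  \qquad
  \gamma_G(z):=2^{-q}\sum_J(-1)^{\#J}G(\Gamma_J+z).
\]
Suppose that $G=\sum_{y\in\Lambda^j}F(y)$. By inclusion--exclusion,
$2^q\gamma_G(z)$ is the sum of $F$ over those $j$-tuples in $\Z^d+z$ that
contain all $q$ points $z+2i\mathbf e$. Thus $\gamma_G=0$ for $G\in\cH$. For
$j\geq q$, the observable $G_j:=T_j[h,\varphi_j]$ is a multiple of an element
of $\cG_r$, and $\gamma_j:=\gamma_{G_j}$ is continuous, compactly supported,
nonnegative and not identically zero.

\smallskip\noindent\emph{The models.}
Let $\Pi$ be a Poisson process of intensity $L^{-d}$, independent of $x$, and
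put $\varsigma_L(z):=(-1)^{\#(\Pi\cap(z+Q_L))}$. Over the space of pairs
$(x,\Pi)$, perform the slot surgery of radius $r$ with plug law
$\pi^{\varsigma_L(z)}$ at $z$. Let $\nu^L$ be the average of the resulting
kernel over $\Pi$. It is a model by Lemma~\ref{lem:layer}: use $\Pi$ as one
layer, and let each potential slot carry two plugs, with laws $\pi^+$ and
$\pi^-$. Averaging \eqref{eq:slot} gives $\nu^LG=\nu SG+\mathrm{const}$ for all
$G\in\cG_r$, so $\nu^L$ is $r$-balanced. The two inequalities follow from
\eqref{eq:small} and Lemma~\ref{lem:invisible}, for a small $\kappa$ that does
not depend on $L$.

\smallskip\noindent\emph{The lower bound.}
The statistic $T_j[\chi_{B_L},\varphi_j]$ differs by $O(L^{d-1})$ from
$\int_{B_L}G_j^v\,dv=T_j[\chi_{B_L}*h,\varphi_j]$. By \eqref{eq:slot}, the
conditional mean of the latter given $(x,\Pi)$ is a function of $x$ plus
\[
  \kappa'\int\varsigma_L\cdot(\chi_{B_L}*\gamma_j)
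  =\kappa'\Bigl(\int\gamma_j\Bigr)\int_{B_L}\varsigma_L+O(L^{d-1}).
\]
The variable $L^{-d}\int_{B_L}\varsigma_L$ is independent of $x$. By scaling,
its law does not depend on $L$, and it is not constant. This proves
\eqref{eq:large}.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\varpi(R)\geq1/R$, so that (ii) implies $\mu\notin\HU_j$
for $j>k$.

\smallskip\noindent\emph{The induction.}
We construct integers $r_n\uparrow\infty$, numbers $\delta_n>0$ with
$\delta_{n+1}\leq\delta_n/2$, refining finite partitions $\cP_n$ that separate
the points of $X$, increasing finite sets $\cF_n\subset\cG_{r_n}$, and
$(r_n+4)$-balanced models $\nu_n$ over $X$. By a diagonal enumeration we
arrange that $\bigcup_i\cF_i$ contains a family separating the points of $\cD$
and, for each $n$, a countable $L^2(\bar\nu_n)$-dense subset of
$\cH\cap\cG_{r_n}$. Take $r_1\geq2k+4$ if $k<\infty$.
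Proposition~\ref{prop:refinement}, applied to any model, provides $\nu_1$.
Stage $n$ has four steps.
\begin{enumerate}
\item Apply Proposition~\ref{prop:encoding} to $\nu_n$, with radius $r_n+3$,
partition $\cP_n$ and error $\delta_n$. Let $Q_{t_n}$, with $t_n\geq r_n$, be
the decoding window.
\item If $k<\infty$, apply Proposition~\ref{prop:fluctuation} with radius
$r_n+2$, window $t_n$ and error $\delta_n$. Choose $L_n\geq n$ so that the
resulting model satisfies
\begin{equation}\label{eq:Ln}
  \Var\bigl(T_j[\chi_{B_{L_n}},\varphi_j]\bigr)>n\,\varpi(L_n)L_n^{2d}
  \qquad(k<j\leq k+n).
\end{equation}
If $k=\infty$, skip this step and put $L_n:=0$.
\item Choose $r_{n+1}>t_n+L_n$. Choose $\delta_{n+1}\leq\delta_n/2$ so small
that \eqref{eq:Ln}, if imposed, survives any change of the law on
$Q_{r_{n+1}}$ of norm at most $7\delta_{n+1}$. Apply
Proposition~\ref{prop:refinement} with $r=r_n$, $r'=r_{n+1}+4$,
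$\delta_{n+1}$, $\cP_n$ and $\cF_n$. The result is $\nu_{n+1}$.
\item Using Proposition~\ref{prop:refinement}(b), choose $\cP_{n+1}$ so fine
that, under the joining of $\nu_{n+1}$, each $G\in\cF_n$ is approximated by a
$[-1,1]$-valued function of $\cP_{n+1}(x)$ with mean square error at most
$2\delta_{n+1}$.
\end{enumerate}
The model entering step (3) is $(r_n+2)$-balanced. Hence
\begin{equation}\label{eq:step}
  d_{\cP_n,r_n}(\nu_n,\nu_{n+1})\leq3\delta_n,\qquad
  \sV_R(\nu_{n+1},G)\leq\sV_R(\nu_n,G)+3\delta_n
\end{equation}
for $G\in\cH\cap\cG_{r_n}$ and $R\geq1$.

\smallskip\noindent\emph{The isomorphism.}
The joinings of the $\nu_n$ have first marginal $m$, and $\cD$ is compact. A
subsequence therefore converges to a probability measure $\mathbb J$ on
$X\times\cD$ when tested on products $f(x)G(\Lambda)$, with $f$ bounded Borel
and $G$ continuous. This class of functions is invariant, so $\mathbb J$ is
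invariant. By \eqref{eq:step}, for fixed $i$ and $r$ the laws of
$(\cP_i(x),\Lambda\cap Q_r)$ converge in total variation. Their limits are the
corresponding laws under $\mathbb J$, as one sees by testing continuous
functions of the configuration in a larger open cube. Let $\mu$ be the second
marginal of $\mathbb J$.

The approximations in steps (1) and (4) hold under $\mathbb J$ with errors
$O(\delta_n)$. Letting $n\to\infty$, we see that $x$ is almost surely a
function of $\Lambda$, and $\Lambda$ is almost surely a function of $x$. These
two Borel maps commute almost everywhere with each translation. Such a map
agrees almost everywhere with a strictly equivariant Borel map on an invariant
conull Borel set \cite[Proposition~B.5]{Zim84}. Applying this to both, we get
an equivariant injection $x\mapsto\Lambda(x)\in\cD$ on an invariant conull set,
carrying $m$ to $\mu$. The set $\{x:0\in\Lambda(x)\}$ has return-time sets
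$\Lambda(x)$, so it is a generating Delone cross-section.

\smallskip\noindent\emph{Orders above $k$.}
After step (2) of stage $n$, the law on $Q_{r_{n+1}}$ changes by at most
$\delta_{n+1}+\sum_{i>n}3\delta_i\leq7\delta_{n+1}$. So \eqref{eq:Ln} holds for
$\mu$ and every $n$, which proves (ii).

\smallskip\noindent\emph{Orders up to $k$.}
Consider the subadditive and homogeneous functional
\[
  \|G\|_*:=\limsup_{R\to\infty}\bigl(R^d\Var_\mu(A_RG)\bigr)^{1/2}.
\]
For fixed $R$, the function $A_RG$ is local. Summing \eqref{eq:step} therefore
gives
\begin{equation}\label{eq:star}
  \|G\|_*^2\leq\limsup_{R\to\infty}\sV_R(\nu_n,G)+6\delta_n
  \qquad(G\in\cH\cap\cG_{r_n}).
\end{equation}
By Proposition~\ref{prop:refinement}(b), it follows that $\|G'\|_*=0$ for
$G'\in\cH\cap\bigcup_i\cF_i$. Now let $G\in\cH\cap\cG_{r_n}$, and let $G'$
belong to the chosen dense subset of $\cH\cap\cG_{r_n}$. Apply \eqref{eq:star}
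to $(G-G')/2$, and use \eqref{eq:W} and \eqref{eq:balanced} for $\nu_n$. We get
\[
  \|G\|_*^2=\|G-G'\|_*^2\leq C_n\|G-G'\|_{L^2(\bar\nu_n)}^2+24\delta_n .
\]
Taking the infimum over $G'$ and then letting $n\to\infty$ shows that
$\|G\|_*=0$ for all $G\in\cH$.

Since $\widehat h\geq1/2$ on some ball $B_c$, the spectral measure of
$G-\mu(G)$ gives mass at most $4\Var_\mu(A_RG)=o(R^{-d})$ to $B_{c/R}$. This
proves (i). Finally, for $j\leq k$ the observable $T_j[h,\varphi]$ lies in
$\cH$, and its centred spectral measure is
$|\widehat h|^2\sigma^{(j)}_\varphi$. By \eqref{eq:equivalence},
$\mu\in\HU_j$.
\end{proof}

\section{Finite local complexity and spectral gaps}

We use twice the following fact. If $\Lambda+Q_a=V$, then any two points of
$\Lambda$ are joined by a chain in $\Lambda$ with steps of length at most $3a$.

\subsection{Eigenvalues in dimension at least three}

\begin{proof}[Proof of Theorem~\ref{thm:flc}]
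\emph{Height functions.}
The group generated by $\Delta\cap Q_{3a}$ is free abelian of finite rank and
contains $\Lambda-\Lambda$. Let $\gamma_1,\ldots,\gamma_n$ be a basis, with
integer coordinate functions $c_1,\ldots,c_n$. For $y_0\in\Lambda$ put
\[
  \psi_y(v):=\frac{h_{2a}(v-y)}{\sum_{y'\in\Lambda}h_{2a}(v-y')},
  \qquad
  H_i(v):=\sum_{y\in\Lambda}\psi_y(v)\,c_i(y-y_0).
\]
Changing $y_0$ adds an integer to $H_i$. Fix $i$. The vector
$F(\Lambda):=\nabla H_i(0)$ is then a well-defined bounded function of
$\Lambda\cap Q_{2a}$, and $F^v=\nabla H_i(v)$.

\smallskip\noindent\emph{Reduction to pattern statistics.}
Write $F=\sum_y\psi_y(0)F$. The term of index $y$ is a smooth compactly
supported function of $y$, determined by the patch
$(\Lambda-y)\cap Q_{4a}\subset\Delta$. Inclusion--exclusion gives
\[
  F(\Lambda)=\sum_{0\in J\subset\Delta\cap Q_{4a}}\
  \sum_{y:\,y+J\subset\Lambda}g_J(y),
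  \qquad g_J\in C_c^\infty(V;\mathbb R^d).
\]
The shapes of $\#J$-tuples with differences in $\Delta$ form a locally finite
set, so a continuous $\varphi$ isolates the shape of $J$ among them. Each
component of the inner sum is therefore a statistic $T_{\#J}[f,\varphi]$. Put
$\alpha_i:=\int F\,d\mu$. By \eqref{eq:equivalence}, the spectral measures of
the components of $F-\alpha_i$ give mass $o(\varepsilon^d)$ to
$B_\varepsilon$. As $d\geq3$, they integrate $|\xi|^{-2}$.

\smallskip\noindent\emph{Eigenfunctions.}
Let $\partial_1,\ldots,\partial_d$ be the generators of the translation action
on $L^2(\mu)$. By the integrability just proved, the spectral calculus defines
a real function
\[
  u:=\sum_l\partial_l\Bigl(\sum_p\partial_p^2\Bigr)^{-1}(F-\alpha_i)_l
  \in L^2(\mu),
\]
where each operator is read as a single multiplier of size $O(|\xi|^{-1})$.
Since $\partial_pF_l=\partial_lF_p$, we have $\nabla u=F-\alpha_i$. Integrating
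along a segment,
\[
  u^v-u=H_i(v)-H_i(0)-\alpha_i\cdot v .
\]
Thus $\exp(2\pi\sqrt{-1}\,(H_i(0)-u))$, which does not depend on $y_0$, is an
eigenfunction with eigenvalue $\alpha_i$.

Finally, $\sum_i(H_i(v)-H_i(0))\gamma_i=v+O(a)$. Taking expectations gives
$\sum_i(\alpha_i\cdot v)\gamma_i=v+O(a)$ for all $v$. By linearity the error
vanishes, so the $\alpha_i$ span $\mathbb R^d$.
\end{proof}

\subsection{Second-order stealthiness}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
For $\psi\in C_c(V)$ put
\[
  Z(f,\psi):=\sum_{y,y'\in\Lambda}f\Bigl(\frac{y+y'}2\Bigr)\psi(y-y').
\]
Only the even part of $\psi$ contributes, so this is a statistic
$T_2[f,\varphi]$. Its mean is $\alpha(\psi)\int f$ for a locally finite
positive measure $\alpha$. By invariance,
$\|Z(f,\psi)\|_2\leq C_\psi\sum_{n\in\Z^d}\sup_{n+Q_1}|f|$, so
\eqref{eq:bartlett} extends to Schwartz functions. Let $B_\varepsilon$ be the
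gap. For each $\psi$ and each Schwartz function $f$ with
$\operatorname{supp}\widehat f\subset B_\varepsilon$,
\begin{equation}\label{eq:rigid}
  Z(f,\psi)=\alpha(\psi)\int f\qquad\text{almost surely}.
\end{equation}

\smallskip\noindent\emph{Finite local complexity.}
Choose such an $f$ with $f\geq0$, $f(0)>0$ and $\int f=1$. Apply
\eqref{eq:rigid} to its rational translates and to a countable
measure-determining family of functions $\psi\geq0$. Almost surely,
\[
  \sum_{y,y'\in\Lambda}f\Bigl(\frac{y+y'}2-t\Bigr)\delta_{y-y'}=\alpha
  \qquad\text{for all }t\in\mathbb Q^d.
\]
Letting $t$ tend to $(y+y')/2$ shows that $\alpha(\{y-y'\})\geq f(0)$. Thus
$\Lambda-\Lambda$ is contained in the locally finite set
$\Delta:=\{v:\alpha(\{v\})\geq f(0)\}$. In particular $\Lambda$ is uniformly
discrete, and $p:=\sum_{y\in\Lambda}\delta_y$ is translation bounded.

\smallskip\noindent\emph{The support of $\widehat p$.}
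Let $U$ be the interior of $B_\varepsilon$ with the origin removed. By
\eqref{eq:rigid} and separability, almost surely $Z(f,\psi)=0$ for all Schwartz
$\psi$ and all $f$ with $\widehat f\in C_c^\infty(U)$. The Fourier transform of
$f((y+y')/2)\psi(y-y')$ is
$\widehat f(\xi+\xi')\,\widehat\psi((\xi-\xi')/2)$. Hence the distribution
$\widehat p\otimes\widehat p$ vanishes on $\{\xi+\xi'\in U\}$. The support of a
tensor product is the product of the supports, and
$\operatorname{supp}\widehat p$ is symmetric. Therefore
$\operatorname{supp}\widehat p$ is uniformly discrete.

For $g\in C_c^\infty(V)$, the function $p*g$ is bounded and uniformly
continuous. Convolving it with a band-limited approximate identity gives
bounded functions with finite spectrum, that is, trigonometric polynomials. So
$p*g$ is Bohr almost periodic.

\smallskip\noindent\emph{Exact periods.}
Let $\Lambda$ be nonempty and let $0<\eta<1/2$. Take $g\geq0$ supported in
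$Q_\eta$ with $g(0)=1$. The vectors $t$ with
$\|(p*g)(\cdot+t)-p*g\|_\infty<1$ form a symmetric relatively dense set. For
each such $t$ and each $y\in\Lambda$ there is $u(y)\in Q_\eta$ with
$y+t+u(y)\in\Lambda$. In particular $\Lambda+Q_a=V$ for some $a$.

Now take $\eta$ so small that distinct points of $\Delta\cap Q_{3a+1}$ are more
than $2\eta$ apart. If $y,y'\in\Lambda$ and $|y-y'|\leq3a$, then both $y-y'$
and $y-y'+u(y)-u(y')$ lie in this set, so $u(y)=u(y')$. Hence $u$ is constant,
and $\Lambda+t'\subset\Lambda$ for some $t'\in t+Q_\eta$. Likewise
$\Lambda+t''\subset\Lambda$ for some $t''\in-t+Q_\eta$. Then
$t'+t''\in\Delta\cap Q_{2\eta}=\{0\}$, so $t'$ is a period. The periods thus
form a discrete relatively dense subgroup, which is a full-rank lattice.

This lattice is generated by $d$ elements of the countable set $\Delta$. If
$\mu$ is ergodic of positive intensity, the lattice is therefore almost surely
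constant. The action then factors through a compact torus, and $\mu$ is carried
by a single orbit.
\end{proof}

\begin{thebibliography}{Bjo26a}

\bibitem[AW13]{AW13}
M.~Ab\'ert and B.~Weiss, \emph{Bernoulli actions are weakly contained in any
free action}, Ergodic Theory Dynam. Systems \textbf{33} (2013);
arXiv:1103.1063.

\bibitem[Bjo26]{Bjo26}
M.~Bj\"orklund, \emph{Higher-order hyperuniformity of random measures},
arXiv:2609.07502.

\bibitem[Bjo26a]{Bjo26a}
M.~Bj\"orklund, \emph{Stealthy point processes and lattice induction},
arXiv:2607.25616.

\bibitem[Bjo26b]{Bjo26b}
M.~Bj\"orklund, \emph{Hyperuniform Delone realizations and rigidity},
arXiv:2608.16547.

\bibitem[Bjo26c]{Bjo26c}
M.~Bj\"orklund, \emph{Generic point processes are intermittently hyperuniform
and maximally rigid}, arXiv:2611.01975.

\bibitem[Fav12]{Fav12}
S.~Favorov, \emph{Bohr and Besicovitch almost periodic discrete sets and
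quasicrystals}, Proc. Amer. Math. Soc. \textbf{140} (2012).

\bibitem[GJT08]{GJT08}
A.~Gabrielli, M.~Joyce and S.~Torquato, \emph{Tilings of space and
superhomogeneous point processes}, Phys. Rev. E \textbf{77} (2008), 031125.

\bibitem[GL18]{GL18}
S.~Ghosh and J.~L. Lebowitz, \emph{Generalized stealthy hyperuniform processes:
maximal rigidity and the bounded holes conjecture}, Comm. Math. Phys.
\textbf{363} (2018).

\bibitem[Gla03]{Gla03}
E.~Glasner, \emph{Ergodic Theory via Joinings}, American Mathematical Society,
2003.

\bibitem[KL13]{KL13}
J.~Kellendonk and D.~Lenz, \emph{Equicontinuous Delone dynamical systems},
Canad. J. Math. \textbf{65} (2013); arXiv:1105.3855.

\bibitem[Lag99]{Lag99}
J.~C. Lagarias, \emph{Geometric models for quasicrystals I. Delone sets of
finite type}, Discrete Comput. Geom. \textbf{21} (1999).

\bibitem[LK26]{LK26}
L.~Lotz and M.~A. Klatt, \emph{Persistence of asymptotic variance under
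transport: from hyperfluctuation to stealthy hyperuniformity},
arXiv:2605.22803.

\bibitem[Slu17]{Slu17}
K.~Slutsky, \emph{Lebesgue orbit equivalence of multidimensional Borel flows},
Ergodic Theory Dynam. Systems \textbf{37} (2017); arXiv:1504.00958.

\bibitem[TS03]{TS03}
S.~Torquato and F.~H. Stillinger, \emph{Local density fluctuations,
hyperuniformity, and order metrics}, Phys. Rev. E \textbf{68} (2003), 041113.

\bibitem[Zim84]{Zim84}
R.~J. Zimmer, \emph{Ergodic Theory and Semisimple Groups}, Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
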